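\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Endol}{endol}
\newcommand{\g}{\text{-}}

\title{\bf {\Large A short proof of the theorem on generic bricks\\ over tame algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bautista, P\'erez and Salmer\'on showed that a generic module over a tame algebra is a brick exactly when infinitely many members of its one-parameter family are bricks. We give a short proof. Its main step holds over any finite-dimensional algebra: if one member of the family is a brick isomorphic to its Auslander-Reiten translate, then the generic module is a brick.
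\end{abstract}

\section{Introduction}

In this note, $\Lambda$ is a finite-dimensional algebra over an algebraically closed field $k$, and $K:=k(x)$. We assume that $\Lambda$ is tame only where we say so. All $\Lambda$-modules are left modules, $k$ acts centrally on bimodules, and ``almost all'' means ``all but finitely many''.

The length of a $\Lambda$-module $G$ over $\End_\Lambda(G)^{op}$ is its \emph{endolength}, written $\Endol(G)$. An infinite-dimensional indecomposable module of finite endolength is called \emph{generic}. Crawley-Boevey related these modules to families of finite-dimensional modules in \cite{CB2}, as follows. A \emph{rational algebra} is an algebra $\Gamma=k[x]_h$ with $0\neq h\in k[x]$. A \emph{realization} of a generic module $G$ over $\Gamma$ is a finitely generated $\Lambda$-$\Gamma$-bimodule $M$ with
$$M\otimes_\Gamma K\cong G\quad\hbox{and}\quad\dim_K(M\otimes_\Gamma K)=\Endol(G).$$
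Its \emph{fibres} are the $\Lambda$-modules $M(\lambda):=M\otimes_\Gamma\Gamma/(x-\lambda)$, where $\lambda$ runs over $D(h):=\{\lambda\in k\mid h(\lambda)\neq0\}$.

A finite-dimensional module $X$ is \emph{homogeneous} if $\tau X\cong X$, where $\tau$ is the Auslander-Reiten translation. Tameness will enter the proof of the main theorem only through the following classical result, \cite[Theorem D]{CB1}.

\begin{theorem}[Crawley-Boevey]\label{T: homogeneous}
If $\Lambda$ is tame and $d\in\mathbb{N}$, then, up to isomorphism, almost all indecomposable $\Lambda$-modules of dimension $d$ are homogeneous.
\end{theorem}

A \emph{brick} is a module whose endomorphism algebra is a division algebra, and a \emph{generic brick} is a generic module whose endomorphism algebra is isomorphic to $k(x)$. The algebra $\Lambda$ is \emph{brick-continuous} if it has infinitely many non-isomorphic bricks in some fixed finite dimension. Mousavand and Paquette conjectured in \cite{MP1} that, for tame algebras, this is equivalent to the existence of a generic brick. Bautista, P\'erez and Salmer\'on settled the conjecture in \cite{BPS} by means of the next theorem, which we prove again here.

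\begin{theorem}[Bautista-P\'erez-Salmer\'on]\label{T: main}
Suppose that $\Lambda$ is tame, and that $M$ is any realization of a generic $\Lambda$-module $G$ over a rational algebra. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is a generic brick;
\item $M(\lambda)$ is a brick for infinitely many $\lambda\in k$;
\item $M(\lambda)$ is a brick for almost all $\lambda\in k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C: continuous}
A tame algebra has a generic brick if and only if it is brick-continuous.
\end{corollary}

The hard implication is from (2) to (1). Linear algebra compares the endomorphisms of the fibres with the $K$-linear endomorphisms of $G$, but one must also exclude endomorphisms which are not $K$-linear. Over a wild algebra, these may exist even when every fibre is a brick, see (\ref{R: wild}).

In \cite{BPS}, they are excluded by reducing to a minimal ditalgebra, normalizing its differential, and factoring its radical morphisms explicitly. Schlegel obtained (\ref{C: continuous}) in another way in \cite[(5.6)]{S}, and he indicates after \cite[(5.9)]{S} how to adapt his argument to get (\ref{T: main}). He works with $\tau^-$-rigid subsets of the Ziegler spectrum and with Krause's extension of $\tau$ to infinite-dimensional modules. The first proof starts from the reduction theory which underlies (\ref{T: homogeneous}), and the second also relies on Crawley-Boevey's families of homogeneous modules. Besides the statement of (\ref{T: homogeneous}), the present proof needs only the two standard facts recalled in (\ref{R: standard}).

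The idea is to specialize at a single point. Choose a fibre $B=M(\lambda)$ which is a homogeneous brick, and let $S$ be the socle of $G$ over its endomorphism algebra. Then $G/S$ specializes to a proper quotient $Q$ of $B$. The Auslander-Reiten formula gives $\Ext^1_\Lambda(B,Q)=0$, and one long exact sequence then gives $\Hom_\Lambda(B,Q)=0$. Hence $Q=0$ and $G=S$.

The use of (\ref{T: homogeneous}) to pass to homogeneous bricks comes from Chindris, Kinser and Weyman \cite{CKW}, see also \cite{MP2}. Our vanishing of $\Ext^1_\Lambda(B,Q)$ is a variant of their observation that such bricks are stable. Taking the socle over the endomorphism algebra is dual to the construction of bricks from $\tau$-rigid modules in \cite{DIJ}. The link between rigidity, $\tau$-invariance and the brick property for generic modules appears in \cite[(5.9)]{S}.

\section{Specializing morphisms of $\Lambda$-$K$-bimodules}

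We fix a rational algebra $\Gamma=k[x]_h$. The two lemmas of this section are obtained by evaluating matrices.

\begin{notation}\label{N: lattices}
By a \emph{lattice} we mean a $\Lambda$-$\Gamma$-bimodule $L$ which is free of finite rank over $\Gamma$. We write $L(\lambda)$ for its fibres, and regard $L$ as a subset of $L^K:=L\otimes_\Gamma K$. Thus, $\dim_kL(\lambda)=\dim_KL^K$ for every $\lambda\in D(h)$.

Once a basis of $L$ is chosen, each $a\in\Lambda$ acts on $L$ and on $L^K$ by a matrix $a_L$ with entries in $\Gamma$. It acts on $L(\lambda)$ by the evaluated matrix $a_L(\lambda)$.
\end{notation}

\begin{lemma}\label{L: rank}
Given lattices $L$ and $N$, for almost all $\lambda\in D(h)$ we have
$$\dim_k\Hom_\Lambda(L(\lambda),N(\lambda))=\dim_K\Hom_{\Lambda\g K}(L^K,N^K).$$
\end{lemma}

\begin{proof}
The space on the right consists of the matrices $F$ over $K$ such that $Fa_L=a_NF$, for all $a$ in a $k$-basis of $\Lambda$. This is a finite linear system with coefficients in $\Gamma$, and its evaluation at $\lambda$ defines the space on the left. The rank of a matrix over $\Gamma$ is preserved by evaluation, except possibly at the finitely many zeros of its non-zero minors.
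\end{proof}

\begin{lemma}\label{L: brick fibres}
Let $M$ be a lattice such that the $\Lambda$-module $M^K$ is indecomposable, and assume that the fibre $B=M(\lambda)$ is a brick. Then:
\begin{enumerate}
\item $\Hom_\Lambda(B,M^K)=0$;
\item $M(\mu)\cong B$ for only finitely many $\mu\in D(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We have $\Hom_\Lambda(B,M^K)\cong\Hom_{\Lambda\g K}(B\otimes_kK,M^K)$. A non-zero element of this space is a square matrix $F\neq0$ over $K$ such that
$$F\,a_M(\lambda)=a_M\,F,\quad\hbox{for all }a\in\Lambda.$$
After multiplying $F$ by an integer power of $x-\lambda$, we may assume that $F$ has no pole at $\lambda$ and $F(\lambda)\neq0$. Then $F(\lambda)$ is a non-zero endomorphism of the brick $B$, so it is invertible. Hence $\det F\neq0$, and $M^K\cong B\otimes_kK$ is an infinite direct sum of copies of $B$, a contradiction.

\noindent(2): Apply (\ref{L: rank}) to the lattices $B\otimes_k\Gamma$ and $M$. By (1), we obtain $\Hom_\Lambda(B,M(\mu))=0$ for almost all $\mu$.
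\end{proof}

\section{Homogeneous bricks and proof of the main theorem}

We keep the notation of the preceding section.

\begin{remark}\label{R: standard}
We will use the following facts, neither of which requires tameness.
\begin{enumerate}
\item An indecomposable module of finite endolength has a local endomorphism ring, see \cite[\S4]{CB3}.
\item If $X$ and $Y$ are finite-dimensional $\Lambda$-modules with $\Hom_\Lambda(Y,\tau X)=0$, then $\Ext^1_\Lambda(X,Y)=0$. Indeed, by the Auslander-Reiten formula \cite[IV.2.13]{ASS}, the second space is dual to a quotient of the first.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L: vanishing}
Let $X$ be a finite-dimensional $\Lambda$-module, $L$ a lattice, and $\lambda\in D(h)$. If $\Hom_\Lambda(X,L)=0$ and $\Ext^1_\Lambda(X,L(\lambda))=0$, then $\Hom_\Lambda(X,L(\lambda))=0$.
\end{lemma}

\begin{proof}
Applying $\Hom_\Lambda(X,-)$ to $0\to L\xrightarrow{x-\lambda}L\to L(\lambda)\to0$, we get the exact sequence
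$$0\longrightarrow\Hom_\Lambda(X,L(\lambda))\longrightarrow\Ext^1_\Lambda(X,L)\xrightarrow{\ x-\lambda\ }\Ext^1_\Lambda(X,L)\longrightarrow0.$$
A resolution of $X$ by finitely generated free $\Lambda$-modules shows that the $\Gamma$-module $\Ext^1_\Lambda(X,L)$ is a subquotient of some $L^n$, so it is noetherian. Its surjective endomorphism $x-\lambda$ is therefore injective.
\end{proof}

\begin{proposition}\label{P: one fibre}
Let $M$ be a lattice such that the $\Lambda$-module $G=M^K$ is indecomposable. If some fibre $B=M(\lambda)$ is a homogeneous brick, then $G$ is a brick.
\end{proposition}

\begin{proof}
The algebra $E:=\End_\Lambda(G)^{op}$ acts on $G$ from the right and contains $K$. So $G$ has finite length over $E$, and $E$ is local by (\ref{R: standard})(1). We have to show that its radical $J$ is zero. Set
$$S:=\{z\in G\mid zJ=0\}.$$
Since $J$ is a two-sided ideal, $S$ is a $\Lambda$-$E$-subbimodule of $G$, and in particular a $K$-subspace. It contains every simple $E$-submodule of $G$, so $S\neq0$.

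Let $L$ be the image of $M$ in $G/S$. This $\Lambda$-$\Gamma$-bimodule is finitely generated and torsion-free over the principal ideal domain $\Gamma$, and it spans $G/S$ over $K$. Thus $L$ is a lattice with $L^K\cong G/S$. The map $z\mapsto(zf)_{f\in J}$ induces an embedding of the $\Lambda$-module $G/S$, and hence of $L$, in a product of copies of $G$. From (\ref{L: brick fibres})(1), we get
$$\Hom_\Lambda(B,L)=0.$$

The fibre $Q:=L(\lambda)$ is a quotient of $B$, and
$$\dim_kQ=\dim_KG/S<\dim_KG=\dim_kB.$$
Therefore, the composition of the projection $B\to Q$ with any morphism $Q\to B$ is not invertible, and so it is zero because $B$ is a brick. Thus $\Hom_\Lambda(Q,B)=0$. Since $\tau B\cong B$, we obtain from (\ref{R: standard})(2) that
$$\Ext^1_\Lambda(B,Q)=0.$$

Now (\ref{L: vanishing}) gives $\Hom_\Lambda(B,Q)=0$. As $Q$ is a quotient of $B$, this means that $Q=0$. Hence $S=G$, that is, $J=0$.
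\end{proof}

\noindent{\bf Proof of the main Theorem (\ref{T: main}):}
Inverting a non-zero polynomial which annihilates the $\Gamma$-torsion of $M$ leaves $M\otimes_\Gamma K$ and almost all fibres unchanged. So we may assume that $M$ is a lattice and that $G=M^K$. As before, we have $K\subseteq E:=\End_\Lambda(G)^{op}$. If $E$ is a division algebra, then, taking dimensions of right vector spaces,
$$\Endol(G)=\dim_KG=\dim_EG\cdot\dim_KE=\Endol(G)\cdot\dim_KE.$$
Thus, whenever $G$ is a brick, we have $E=K$.

Assume (1). Then $E=K$, so $\End_{\Lambda\g K}(G)=K$. By (\ref{L: rank}), we have $\End_\Lambda(M(\lambda))=k$ for almost all $\lambda$, which is (3). Since $k$ is infinite, (3) implies (2).

Assume (2). The fibres which are bricks all have the same dimension and, by (\ref{L: brick fibres})(2), they form infinitely many isomorphism classes. By (\ref{T: homogeneous}), one of them is homogeneous. Then $G$ is a brick by (\ref{P: one fibre}). So $E=K=k(x)$, which is (1).
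\hfill$\square$

\medskip
\noindent{\bf Proof of the Corollary (\ref{C: continuous}):}
As in \cite{BPS}, we take the required realizations from \cite[\S5]{CB2}, where the following is proved for a tame algebra. Every generic module has a realization which is a lattice. Moreover, for each $d$, there are finitely many such realizations $M_1,\ldots,M_r$ of generic modules such that, up to isomorphism, almost every indecomposable of dimension $d$ has the form $M_i/M_i(x-\lambda)^m$, with $\lambda\in k$ and $m\geq1$.

If a lattice $M$ realizes a generic brick, then almost all its fibres are bricks, by (\ref{T: main}). They have the same dimension, and they form infinitely many isomorphism classes by (\ref{L: brick fibres})(2).

Conversely, suppose that there are infinitely many non-isomorphic bricks of dimension $d$. Then, for some fixed $i$, infinitely many of them have the form $M_i/M_i(x-\lambda)^m$. For each of these we have $m=1$, since otherwise multiplication by $x-\lambda$ would be a non-zero nilpotent endomorphism. By (\ref{T: main}), the module realized by $M_i$ is a generic brick.
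\hfill$\square$

\begin{remark}\label{R: wild}
The proof shows that, over any $\Lambda$, condition (1) of (\ref{T: main}) implies (3), and that a generic module is a generic brick as soon as it is realized by a lattice with one homogeneous brick among its fibres.

Homogeneity cannot be omitted here. Let $\Lambda$ be the path algebra of the wild quiver with two vertices and three parallel arrows. Let $M$ be the lattice over $k[x]$ with $k[x]^2$ at both vertices, on which the arrows act by
$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}x&0\\0&x+1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
After evaluation at any $\lambda\in k$, only scalars commute with these matrices, so every fibre is a brick. The endomorphisms of $G=M^K$ correspond to the $k$-linear maps $K^2\to K^2$ which commute with these matrices. They are the maps
$$(u,v)\longmapsto(au+b\,\sigma(v),\,av),\quad\hbox{with }a,b\in K,$$
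where $\sigma$ is the $k$-automorphism of $K$ with $\sigma(x)=x-1$. Thus $\End_\Lambda(G)$ is local, with non-zero radical. It preserves the subspaces $K\oplus0\subset K^2$ at both vertices, so $\Endol(G)=4=\dim_KG$. Hence $M$ is a realization of a generic module which is not a brick.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} I. Assem, D. Simson, A. Skowro\'nski. \emph{Elements of the Representation Theory of Associative Algebras, Vol. 1.} London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{BPS} R. Bautista, E. P\'erez, L. Salmer\'on. \emph{On generic bricks over tame algebras.} arXiv:2408.16127.

\bibitem{CKW} C. Chindris, R. Kinser, J. Weyman. \emph{Module varieties and representation type of finite-dimensional algebras.} Int. Math. Res. Not. (2015), no. 3, 631--650.

\bibitem{CB1} W.W. Crawley-Boevey. \emph{On tame algebras and bocses.} Proc. London Math. Soc. (3) 56 (1988), 451--483.

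\bibitem{CB2} W.W. Crawley-Boevey. \emph{Tame algebras and generic modules.} Proc. London Math. Soc. (3) 63 (1991), 241--265.

\bibitem{CB3} W.W. Crawley-Boevey. \emph{Modules of finite length over their endomorphism rings.} In: Representations of Algebras and Related Topics, London Math. Soc. Lecture Note Series 168, Cambridge University Press, 1992, 127--184.

\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso. \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors.} Int. Math. Res. Not. (2019), no. 3, 852--892.

\bibitem{MP1} K. Mousavand, C. Paquette. \emph{Biserial algebras and generic bricks.} arXiv:2209.05696.

\bibitem{MP2} K. Mousavand, C. Paquette. \emph{Hom-orthogonal modules and brick-Brauer-Thrall conjectures.} arXiv:2407.20877.

\bibitem{S} K. Schlegel. \emph{Infinite $\tau$-tilting theory.} arXiv:2606.23297.

\end{thebibliography}

\end{document}
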